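\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\KG}{\mathrm{KG}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\sm}{\smallsetminus}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\enspace}
\title{Balanced Fair Division and Generalized Kneser Graphs:\\
A Short Proof by Halving the Color Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Two fixed groups of agents with monotone valuations are to share a set of
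indivisible goods, in bundles whose sizes differ by at most one. Alipour and
Jafari recently showed that envy-freeness up to one good can always be
achieved for five agents, but not for six, and that envy-freeness up to two
goods can be achieved for nine. These results follow from their theorem that
the generalized Kneser graph $\KG(2n,n,r)$ has chromatic number six for
$r=2$ and at least ten for $r=3$.

We give a short proof of all these statements. One application of the
Borsuk--Ulam theorem turns a proper $q$-coloring into two distant families
of sets on $q$ weighted points, each carrying at least a $1/q$ share of the
total weight. Elementary inequalities between symmetric polynomials show
that such families do not exist on five or nine points. The proof uses no
homology and no machine computation.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider agents who have been assigned in advance to two nonempty groups,
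and a finite set of goods that cannot be split. Each group is given one
bundle, which all its members enjoy. An agent values bundles by her own
function $u$, and the only assumption is monotonicity: $u(S)\le u(T)$ for
$S\subseteq T$. An allocation of all the goods is \emph{EF$c$} (envy-free up
to $c$ goods) if every agent can delete at most $c$ goods from the other
group's bundle so that what remains is worth no more to her than her own
bundle. It is \emph{balanced} if the sizes of the bundles are equal or differ
by one. This paper gives a new proof of the following result.

\begin{theorem}[Alipour and Jafari \cite{AJ26}]\label{thm:fair}
For any number of goods, any monotone valuations, and any division of the
agents into two nonempty groups, a balanced EF1 allocation exists if there
are at most five agents, and a balanced EF2 allocation exists if there are
at most nine. For six agents, however divided, and $2n\ge4$ goods, there are
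monotone valuations with values in $\{0,1\}$ for which no balanced
allocation is EF1.
\end{theorem}

The route to this theorem was found by Kyropoulou, Suksompong, and Voudouris
\cite{KSV}, who expressed the number of agents that can be accommodated as a
chromatic number less one. Section~\ref{sec:fair} includes their short
argument.

\paragraph{The chromatic bounds.}
The vertices of $G_{n,r}=\KG(2n,n,r)$ are the $n$-element subsets of
$[2n]=\{1,\dots,2n\}$. Distinct vertices $X,Y$ are joined when
$|X\cap Y|<r$. As usual, $\chi$ denotes the chromatic number.

\begin{theorem}[Alipour and Jafari \cite{AJ26}]\label{thm:main}
If $n\ge2$, then $\chi(G_{n,2})=6$. If $n\ge3$, then $\chi(G_{n,3})\ge10$.
Moreover, $\chi(G_{n,3})\le14$ for $n\ge4$, and $\chi(G_{4,3})=14$.
\end{theorem}

The value six was conjectured in \cite{JA17}. The upper bounds come from a
triangle and from the Fano plane; see Balogh, Cherkashin, and Kiselev
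\cite{BCK}. Before \cite{AJ26}, the best lower bound for $r=3$ valid for all
$n$ was six, due to Daneshpajouh \cite{Daneshpajouh}.

The difficulty lies in the two lower bounds, and the only earlier proof we
know is that of \cite{AJ26}. It determines the connectivity of the
neighborhood complex, finds generators of its third or seventh homology
group, and shows that a coloring annihilates each of them. For ten colors it
needs a rounding theorem, a chain-level comparison of two complexes, and the
integral homology of two further complexes, on $84$ and $70$ vertices,
through degree seven. We use none of these steps. In return, we do not
recover the connectivity and index theorems of \cite{AJ26}, which are of
separate interest.

\paragraph{Halving the color classes.}
Suppose that $G_{n,r}$ is properly colored with $q$ colors. Choose a random
subset of $[2n]$ by independent coin tosses, and condition on its having $n$
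elements. The Borsuk--Ulam theorem provides coins, all but $q$ of them
deterministic, for which the color of the set and the color of its
complement have the same distribution. Some color has probability at least
$1/q$. The sets of that color and the complements of the sets of that color
then form two families on $q$ points. They are far apart, and the product of
their probabilities is at least $1/q^2$. For $(q,r)=(5,2)$ we show that this
product is at most $1/27$, and for $(q,r)=(9,3)$ that it is at most $1/82$.
Both statements are contradictions. The only outside results needed are the
Borsuk--Ulam theorem and Maclaurin's inequality.

\paragraph{Related ideas.}
The use of the Borsuk--Ulam theorem for Kneser graphs began with Lov\'asz
\cite{Lovasz}. Our sphere of signed cuts is the one from necklace splitting
and consensus halving \cite{HobbyRice,AlonWest,SimmonsSu}. The closest
precedents are the papers of Hollender, Manurangsi, Meka, and Suksompong
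\cite{HMMS} and of Dupr\'e la Tour and Fujii \cite{DF}. They apply consensus
halving to the multilinear extensions of set functions, obtain a point with
few fractional coordinates, and round it at random. The first two steps of
our Proposition~\ref{prop:halving} are their argument, applied to the
cardinality and to the indicators of the color classes. They finish with a
concentration estimate suited to large $q$, and \cite{AJ26} uses their result
for large $r$. What we add is the conditioning on size and the inequalities
on five and nine points, which together reach the small cases.

The conditioned distribution is known in statistics as rejective sampling
\cite{Hajek}. Sorting pairs of sets by their union and intersection, as we do
in Section~\ref{sec:nine}, is a familiar device; see, for example,
\cite{OllivierVillani}. The main case of our nine-point inequality is a
finite weighted version of the problem of maximizing the numbers of cliques
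and independent sets in a graph simultaneously \cite{FKKT,HLNPS}.

\paragraph{An open problem.}
The value of $\chi(G_{n,3})$ for $n\ge5$ remains unknown.
Proposition~\ref{prop:halving} alone cannot give eleven. On ten points of
equal weight, the five-sets that meet a fixed five-set in at least four
points, and those that meet it in at most one, satisfy its conclusion for
$q=10$, since $26/252>1/10$. Can one do better by using several color
classes at once?

\paragraph{Organization.}
Section~\ref{sec:fair} deduces Theorem~\ref{thm:fair} from
Theorem~\ref{thm:main}. Section~\ref{sec:six} contains the halving argument
and the six-color theorem. Section~\ref{sec:ten} treats $r=3$, using an
inequality that is proved in Section~\ref{sec:nine}.

\section{Fair allocations and proper colorings}\label{sec:fair}

Write $X^c=[2n]\sm X$. For $n$-sets $X,Y\subseteq[2n]$ we have
\begin{equation}\label{eq:complement}
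                 |X^c\cap Y^c|=|X\cap Y|,
\end{equation}
so complementation is an automorphism of $G_{n,r}$. We identify a balanced
allocation of $2n$ goods with the bundle of the first group, which is a
vertex of this graph. The next statement is from \cite{KSV} for $c=1$; the
form for general $c$ appears in \cite{AJ26}.

\begin{proposition}[Agents as colors]\label{prop:threshold}
Let $n>c\ge1$, and divide $q$ agents into two groups. If $q<\chi(G_{n,c+1})$,
then all monotone valuations on $2n$ goods admit a balanced EF$c$
allocation. If $q\ge\chi(G_{n,c+1})$, then some monotone valuations with
values in $\{0,1\}$ admit none.
\end{proposition}

\begin{proof}
Call an $n$-set $P$ \emph{bad} for a valuation $u$ if $u(P)<u(P^c\sm T)$
whenever $|T|\le c$. An allocation fails to be EF$c$ exactly when some
agent's bundle is bad for her.

Suppose that $P$ and $Q$ are adjacent and both bad for $u$. By
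\eqref{eq:complement} we may take $T=P^c\cap Q^c$, which gives
$u(P)<u(P^c\cap Q)\le u(Q)$. By symmetry $u(Q)<u(P)$, which is absurd. So the
bad sets are independent in $G_{n,c+1}$, and so are their complements. If no
balanced allocation is EF$c$, the graph is therefore covered by $q$
independent sets, one for each agent. This proves the first claim.

Now let $\cI$ be independent, so that $|P\cap Q|>c$ for all $P,Q\in\cI$,
including $P=Q$. Put $u(S)=0$ if $S$ is empty or is contained in a member of
$\cI$, and $u(S)=1$ otherwise. This valuation is monotone. If $P\in\cI$ and
$|T|\le c$, then $P^c\sm T$ is nonempty, and it lies in no $Q\in\cI$ because
$|P^c\sm Q|=|P\cap Q|>c$. Hence every member of $\cI$ is bad for $u$. Given a
proper $q$-coloring, match the agents with the color classes. Apply this
construction to the class itself for an agent of the first group, and to the
complements of its members for an agent of the second. Then every balanced
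allocation gives some agent a bad bundle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fair} from Theorem~\ref{thm:main}]
Let $c\in\{1,2\}$, and suppose first that there are $2n$ goods. For $n>c$,
all the claims follow from Proposition~\ref{prop:threshold}. For $n\le c$,
an agent may delete the whole of the other bundle, so every balanced
allocation is EF$c$. If the number of goods is odd, introduce an extra good
that affects no valuation, take a balanced EF$c$ allocation, and discard the
extra good. No value changes, and the bundle sizes differ by one.
\end{proof}

\section{The six-color theorem}\label{sec:six}

We first reduce a coloring, for any $r$, to a pair of families on a small
weighted set. Maclaurin's inequality then rules out five colors when $r=2$.

\subsection{From a coloring to two heavy families}

A \emph{weighted set} is a finite set $D$ with a number $w_v\ge0$ attached to
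each $v\in D$. For subsets $A,S\subseteq D$ and a family $\cA$ of subsets of
$D$, put
\[
 w^A=\prod_{v\in A}w_v,\qquad
 w(\cA)=\sum_{A\in\cA}w^A,\qquad
 e_k(S)=\sum_{A\in\binom Sk}w^A .
\]
Thus $e_k(S)$ is the $k$th elementary symmetric polynomial in the weights of
$S$. Two families $\cA,\cB\subseteq\binom D\ell$ are \emph{$r$-separated} if
$|A\sm B|\ge r$ for all $A\in\cA$ and $B\in\cB$. Equivalently,
$|A\cap B|\le\ell-r$ for all such $A$ and $B$.

We use the Borsuk--Ulam theorem in the following form
\cite[Theorem~2.1.1]{Matousek}: for every continuous map $f:S^q\to\R^q$
there is a point $z$ with $f(z)=f(-z)$.

\begin{proposition}[Halving the color classes]\label{prop:halving}
Let $n\ge r\ge1$, and suppose that $\chi(G_{n,r})\le q$. Then there are a
weighted set $D$ with $q$ points, an integer $\ell$ with $r\le\ell\le q/2$,
and $r$-separated families $\cA,\cB\subseteq\binom D\ell$ such that
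\[
                 w(\cA)=w(\cB)\ge\frac{e_\ell(D)}q>0 .
\]
\end{proposition}

\begin{proof}
Let $\kappa:\binom{[2n]}n\to[q]$ be a proper coloring.

\step{Step 1 (a sphere of cuts).}
Realize $S^q$ as the set of $z\in\R^{q+1}$ with $|z_0|+\dots+|z_q|=2n$. Given
$z$, make $q$ cuts in the interval $[0,2n]$, so that the pieces have lengths
$|z_0|,\dots,|z_q|$ from left to right. For $v\in[2n]$, let $x_v(z)$ be the
length of the part of $[v-1,v]$ that lies in pieces with $z_k>0$. The vector
$x(z)\in[0,1]^{2n}$ depends continuously on $z$, and $x(-z)=\one-x(z)$. At
most $q$ of its coordinates are fractional, since $0<x_v(z)<1$ requires a cut
in the open interval $(v-1,v)$.

\step{Step 2 (equalizing the colors).}
For $x\in[0,1]^{2n}$, an $n$-set $X$, and a color $i$, define
\[
 P_x(X)=\prod_{v\in X}x_v\prod_{v\in X^c}(1-x_v),\qquad
 p_i(x)=\sum_{\kappa(X)=i}P_x(X).
\]
Since $P_{\one-x}(X)=P_x(X^c)$, we have
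\begin{equation}\label{eq:opposite}
                 p_i(\one-x)=\sum_{\kappa(X^c)=i}P_x(X).
\end{equation}
In particular, $\sum_ip_i(x)=\sum_ip_i(\one-x)$ for every $x$. Apply the
Borsuk--Ulam theorem to the $q$ functions $\sum_vx_v,\ p_1(x),\dots,p_{q-1}(x)$
of $x=x(z)$. We obtain a vector $x$ with at most $q$ fractional coordinates
such that
\begin{equation}\label{eq:halved}
      \sum_vx_v=n,\qquad p_i(x)=p_i(\one-x)\quad(1\le i\le q).
\end{equation}
The equation for $i=q$ follows from the others, because the two totals agree.

\step{Step 3 (the most likely color).}
Let $I=\{v:x_v=1\}$ and $D=\{v:0<x_v<1\}$. Put
$\ell=n-|I|=\sum_{v\in D}x_v$, an integer between $0$ and $|D|$. Replacing $x$
by $\one-x$ preserves $D$ and \eqref{eq:halved} and changes $\ell$ to
$|D|-\ell$. So we may assume that $\ell\le|D|/2\le q/2$.

Give $v\in D$ the weight $w_v=x_v/(1-x_v)>0$. The $n$-sets $X$ with
$P_x(X)>0$ are the sets $I\cup A$ with $A\in\binom D\ell$, and
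$P_x(I\cup A)=Cw^A$, where $C=\prod_{v\in D}(1-x_v)>0$. Define
\[
 \cA_i=\Bigl\{A\in\tbinom D\ell:\kappa(I\cup A)=i\Bigr\},\qquad
 \cB_i=\Bigl\{B\in\tbinom D\ell:\kappa\bigl((I\cup B)^c\bigr)=i\Bigr\}.
\]
By \eqref{eq:opposite} and \eqref{eq:halved}, $w(\cA_i)=w(\cB_i)$ for every
$i$. The families $\cA_i$ partition $\binom D\ell$, so some $i$ has
$w(\cA_i)\ge e_\ell(D)/q>0$. Take $\cA=\cA_i$ and $\cB=\cB_i$.

For $A\in\cA$ and $B\in\cB$, the $n$-sets $I\cup A$ and $(I\cup B)^c$ have the
same color. They are therefore equal or nonadjacent, and in both cases their
intersection $A\sm B$ has at least $r$ elements. Thus the families are
$r$-separated. As they are nonempty, $\ell\ge r$. Finally, if $|D|<q$, add new
points of weight zero to $D$.
\end{proof}

\subsection{An inequality on five points}

Maclaurin's inequality \cite[Theorem~52]{HLP} states that, for a weighted set
$S$ with $s$ points, the numbers $\bigl(e_k(S)/\binom sk\bigr)^{1/k}$ are
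nonincreasing in $k$ for $1\le k\le s$. Let $S$ and $T$ be disjoint, of sizes
$s,t\ge k$, and define $\alpha,\beta\ge0$ by
\[
          e_k(S)=\binom sk\alpha^k,\qquad e_k(T)=\binom tk\beta^k .
\]
Then $e_i(S)\ge\binom si\alpha^i$ and $e_j(T)\ge\binom tj\beta^j$ for
$0\le i,j\le k$. Since $e_h(S\cup T)=\sum_{i+j=h}e_i(S)e_j(T)$, it follows that
\begin{equation}\label{eq:split}
 e_h(S\cup T)\ge\sum_{\substack{i+j=h\\0\le i,j\le k}}
                 \binom si\binom tj\alpha^i\beta^j .
\end{equation}

\begin{lemma}[Five points]\label{lem:five}
If $D$ is a weighted set with five points and $\cA,\cB\subseteq\binom D2$ are
$2$-separated, then $w(\cA)w(\cB)\le e_2(D)^2/27$.
\end{lemma}

\begin{proof}
We may assume that both families are nonempty. Every member of $\cA$ is
disjoint from every member of $\cB$. So there is a partition $D=S\cup T$ with
$\cA\subseteq\binom S2$ and $\cB\subseteq\binom T2$. Its parts have two and
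three points, as in the pentagon count of \cite{AJ26}; by symmetry, let
$|S|=2$. Inequality \eqref{eq:split} with $h=k=2$ gives
\[
 e_2(D)\ge\alpha^2+6\alpha\beta+3\beta^2
       \ge(6+2\sqrt3)\,\alpha\beta\ge9\alpha\beta .
\]
Hence $w(\cA)w(\cB)\le e_2(S)e_2(T)=3\alpha^2\beta^2\le e_2(D)^2/27$.
\end{proof}

\subsection{Completing the six-color theorem}

Let $n\ge2$, and suppose that $\chi(G_{n,2})\le5$. In
Proposition~\ref{prop:halving} with $q=5$ and $r=2$ we must have $\ell=2$, and
$w(\cA)w(\cB)\ge e_2(D)^2/25>0$. This contradicts Lemma~\ref{lem:five}, so
$\chi(G_{n,2})\ge6$.

Six colors are enough. For each $n$-set $X$, one of the three pairs in
$\{1,2,3\}$ is contained in $X$ or in $X^c$. Color $X$ by such a pair together
with the information of which alternative holds. By \eqref{eq:complement},
sets of equal color have at least two common elements.

\section{The ten-color lower bound}\label{sec:ten}

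For $r=3$ the reduction is unchanged, and only the local inequality has to be
replaced. We prove the following in Section~\ref{sec:nine}.

\begin{proposition}[Nine points]\label{prop:nine}
Let $D$ be a weighted set with nine points, and let $\ell\in\{3,4\}$. If
$\cA,\cB\subseteq\binom D\ell$ are $3$-separated, then
$w(\cA)w(\cB)\le e_\ell(D)^2/82$.
\end{proposition}

Let $n\ge3$, and suppose that $\chi(G_{n,3})\le9$.
Proposition~\ref{prop:halving} with $q=9$ and $r=3$ yields $\ell\in\{3,4\}$
and $3$-separated families with $w(\cA)w(\cB)\ge e_\ell(D)^2/81>0$. This
contradicts Proposition~\ref{prop:nine}, so $\chi(G_{n,3})\ge10$.

\paragraph{Fourteen colors.}
For completeness we recall the remaining arguments from \cite{BCK,AJ26}. Let
$n\ge4$, and regard seven elements of $[2n]$ as the nonzero vectors of
$\F_2^3$. A \emph{line} is one of the seven triples $\{a,b,a+b\}$. Given $X$,
one of $X$ and $X^c$ contains three of these vectors, say $a,b,d$. Either that
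side contains a line, or the line $\{a+b,\,b+d,\,a+d\}$ lies on the other
side. Color $X$ by a line that lies on one side, together with that side. This
uses fourteen colors and is proper by \eqref{eq:complement}.

When $n=4$, view the whole ground set as $\F_2^3$. Any two of its fourteen
affine planes share at most two points, so $G_{4,3}$ contains a clique of size
fourteen. This completes the proof of Theorem~\ref{thm:main}, given
Proposition~\ref{prop:nine}.

\section{The inequality on nine points}\label{sec:nine}

Throughout this section $D$ is a weighted set with nine points. The case
$\ell=3$ of Proposition~\ref{prop:nine} is immediate from Maclaurin's
inequality. For $\ell=4$ we bound $w(\cA)w(\cB)$ by a symmetric polynomial and
compare that polynomial with $e_4(D)^2$.

\subsection{Families of triples}

If $\cA,\cB\subseteq\binom D3$ are $3$-separated, there is a partition
$D=S\cup T$ with $\cA\subseteq\binom S3$ and $\cB\subseteq\binom T3$. Since
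$\binom93=\binom96=84$, Maclaurin's inequality gives
\[
 w(\cA)w(\cB)\le e_3(S)e_3(T)\le e_6(D)
 \le84\Bigl(\frac{e_3(D)}{84}\Bigr)^2=\frac{e_3(D)^2}{84}.
\]
This proves the case $\ell=3$. For four-sets we need a variant on eight
points.

\begin{lemma}[Triples on disjoint supports]\label{lem:eight}
If a weighted set $U$ with eight points is partitioned into $S$ and $T$, then
$119\,e_3(S)e_3(T)\le e_2(U)e_4(U)$.
\end{lemma}

\begin{proof}
The left side vanishes unless both parts have at least three points. By
symmetry, two cases remain. In each we use \eqref{eq:split} with $k=3$,
followed by the inequality of arithmetic and geometric means.

If $|S|=|T|=4$, then $e_3(S)e_3(T)=16\alpha^3\beta^3$, and
\begin{align*}
 e_2(U)&\ge6\alpha^2+16\alpha\beta+6\beta^2\ge28\alpha\beta,\\
 e_4(U)&\ge16\alpha^3\beta+36\alpha^2\beta^2+16\alpha\beta^3
        \ge68\alpha^2\beta^2 .
\end{align*}
The claim follows from $28\cdot68=119\cdot16$.

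If $|S|=3$ and $|T|=5$, then $e_3(S)e_3(T)=10\alpha^3\beta^3$, and
\begin{align*}
 e_2(U)&\ge3\alpha^2+15\alpha\beta+10\beta^2\ge25\alpha\beta,\\
 e_4(U)&\ge5\alpha^3\beta+30\alpha^2\beta^2+30\alpha\beta^3
        \ge50\alpha^2\beta^2 .
\end{align*}
The claim follows from $25\cdot50>119\cdot10$.
\end{proof}

\subsection{Families of four-sets}

\begin{proof}[Proof of Proposition~\ref{prop:nine} for $\ell=4$]
Here $|A\cap B|\le1$ for all $A\in\cA$ and $B\in\cB$. We split the sum
$w(\cA)w(\cB)=\sum_{A,B}w^Aw^B$ according to the intersection.

\step{Step 1 (disjoint pairs).}
Fix an eight-point set $U\subseteq D$. Let $\cF$ consist of the sets $A\in\cA$
with $A\subseteq U$ and $U\sm A\in\cB$. For $A,A'\in\cF$ we have
$|A\cap(U\sm A')|\le1$, so distinct members of $\cF$ share exactly three
points. We claim that $|\cF|\le5$.

Take two members $K\cup\{a\}$ and $K\cup\{b\}$, where $|K|=3$. If every member
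contains $K$, there are at most $8-3=5$ of them. A member that does not
contain $K$ must consist of $a$, $b$, and two points of $K$. If there is such
a member, it excludes every set $K\cup\{d\}$ with $d\notin\{a,b\}$. All
members then lie in the five-set $K\cup\{a,b\}$, and again there are at most
five.

A disjoint pair with union $U$ contributes $w^U$. The disjoint pairs therefore
contribute at most $5e_8(D)$ in total.

\step{Step 2 (pairs with one common point).}
Fix $v\in D$, and write $D_v=D\sm\{v\}$. Let $S$ be the union of the triples
$A\sm\{v\}$ with $v\in A\in\cA$, and let $T=D_v\sm S$. If $v\in B\in\cB$, then
$B\sm\{v\}\subseteq T$. So the pairs with $A\cap B=\{v\}$ contribute at most
$w_v^2\,e_3(S)e_3(T)$. Applying Lemma~\ref{lem:eight} to $D_v$, summing over
$v$, and adding the bound of Step~1, we obtain
\begin{equation}\label{eq:H}
 119\,w(\cA)w(\cB)\le H,\qquad\text{where}\quad
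 H=595\,e_8(D)+\sum_{v\in D}w_v^2\,e_2(D_v)\,e_4(D_v).
\end{equation}

\step{Step 3 (comparing coefficients).}
Both $H$ and $e_4(D)^2$ are symmetric polynomials of degree eight in the
weights, with all exponents at most two. Say that such a monomial has
\emph{type} $j$ if $2j$ variables have exponent one and $4-j$ have exponent
two. There are $\binom9{4-j}\binom{5+j}{2j}$ monomials of type $j$.

Each of them has coefficient $\binom{2j}j$ in $e_4(D)^2$, since the variables
of exponent one must be divided equally between the two factors. For
$1\le j\le3$, its coefficient in $H$ is $(4-j)\binom{2j}{j-1}$. Indeed, $v$ is
one of the $4-j$ squared variables, the other $3-j$ occur in both $e_2(D_v)$
and $e_4(D_v)$, and $e_2(D_v)$ takes $j-1$ of the remaining $2j$. Type $0$
does not occur in $H$, and type $4$ comes only from $e_8(D)$. The numbers are
as follows.
\begin{center}
\begin{tabular}{@{}lrrrrr@{}}
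\toprule
type $j$ & $0$ & $1$ & $2$ & $3$ & $4$\\
\midrule
number of monomials & $126$ & $1260$ & $1260$ & $252$ & $9$\\
coefficient in $e_4(D)^2$ & $1$ & $2$ & $6$ & $20$ & $70$\\
coefficient in $H$ & $0$ & $3$ & $8$ & $15$ & $595$\\
\bottomrule
\end{tabular}
\end{center}
Let $M_j$ be the average value of the monomials of type $j$. The table gives
\begin{align*}
 e_4(D)^2&=126\,\bigl(M_0+20M_1+60M_2+40M_3+5M_4\bigr),\\
 H&=126\,\bigl(30M_1+80M_2+30M_3+\tfrac{85}2M_4\bigr).
\end{align*}

We have $M_0\ge M_1\ge M_2\ge M_3\ge M_4\ge0$. This is a case of Muirhead's
inequality, and it can be seen directly. For $j\le3$, choose distinct points
$u,v$ and a monomial $R$ in the other seven variables with $3-j$ exponents
equal to two and $2j$ equal to one. Then $w_u^2R$ and $w_v^2R$ have type $j$,
while $w_uw_vR$ has type $j+1$. Averaging the inequality
$w_u^2R+w_v^2R\ge2w_uw_vR$ over all choices gives $M_j\ge M_{j+1}$.

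Consequently,
\begin{align*}
 \frac{29\,e_4(D)^2-20H}{126}
 &=29M_0-20M_1+140M_2+560M_3-705M_4\\
 &\ge9M_0+140M_2+560M_3-705M_4\ \ge\ 4M_4\ \ge\ 0 .
\end{align*}
Together with \eqref{eq:H} and $29\cdot82=2378<2380$, this yields
\[
 w(\cA)w(\cB)\le\frac{29}{20\cdot119}\,e_4(D)^2
             =\frac{29}{2380}\,e_4(D)^2\le\frac{e_4(D)^2}{82}.\qedhere
\]
\end{proof}

\end{document}
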